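# A three dimensional linear rigid rotator in a bath of oscillators: exact steady state Kerr function for a.c. and d.c. field coupling, and its low friction law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state Kerr function of a polar, polarisable linear rotator in superimposed a.c. and d.c. fields is obtained exactly at second order in the field. In the classical Brownian limit it is a single series built from two scalar continued fractions. Its convergents obey an error bound valid for every inertia, friction and frequency. At low friction the rectified birefringence is proved to grow as the inverse friction. Its spectral profile is found in closed form; it is positive and starts as $\omega^{1+\sqrt3}$. In the rotating wave approximation the transfer of alignment between rotational levels, omitted in the earlier treatment of this model, is included exactly. The resulting line strengths are positive at all temperatures and converge to the classical profile, whereas the earlier ones are too small by a factor of order $\hbar^2/Ik_BT$.

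## 1 Introduction

Navez and Hounkonnou [1] described a linear rotator coupled to a bath of harmonic oscillators by the master equation

$$\frac{\partial\hat\rho_S}{\partial t}+\frac i\hbar[\hat H_S+\hat H_E(t),\hat\rho_S]+\hat K\hat\rho_S=0 .\tag{1}$$

Here $\hat H_S$ has the levels $\hbar^2l(l+1)/2I$, and the collision term $\hat K$ is proportional to $B=\zeta/I$, where $\zeta$ is the friction coefficient. Let $\mathbf u$ be the molecular axis and let $E(t)=E_c+E_a\cos\omega t$ act along $z$. Up to a constant, $\hat H_E=-\mu Eu_z-\frac12\Delta\alpha E^2u_z^2$.

We measure frequencies in units of $(k_BT/I)^{1/2}$ and put

$$b=B\sqrt{\frac I{k_BT}},\qquad a=\epsilon^2=\frac{\hbar^2}{Ik_BT},\qquad R=\frac{\mu^2}{\Delta\alpha\,k_BT},\qquad \frac{\mu E}{k_BT}=\xi=\xi_c+\xi_a\cos\omega t .$$

The Kerr function $\Phi(t)$ is the second order term of the steady state average of $P_2(u_z)$. It has the form $\Phi=\Phi_0+2\,\mathrm{Re}(\Phi_1e^{i\omega t}+\Phi_2e^{2i\omega t})$, with

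$$\begin{aligned}
\Phi_0&=\xi_c^2K(0,0)+\tfrac12\xi_a^2\,\mathrm{Re}K(i\omega,0)+R^{-1}(\xi_c^2+\tfrac12\xi_a^2)K_\alpha(0),\\
\Phi_1&=\tfrac12\xi_c\xi_a\,[K(0,i\omega)+K(i\omega,i\omega)+2R^{-1}K_\alpha(i\omega)],\\
\Phi_2&=\tfrac14\xi_a^2\,[K(i\omega,2i\omega)+R^{-1}K_\alpha(2i\omega)].
\end{aligned}\tag{2}$$

The kernel $K(s',s)$ is the permanent dipole response at $e^{st}$ when the first field interaction varies as $e^{s't}$. The kernel $K_\alpha(s)$ is the induced dipole response. Throughout, $s$ and $s'$ are purely imaginary.

Titantah and Hounkonnou [2] studied this steady state in two limits. In the classical limit they gave the first convergent of an infinite hierarchy of triplets. In the rotating wave approximation (RWA) they let each rotational level relax independently.

The classical susceptibility is the continued fraction of Gross and Sack [3]. Kalmykov and Quinn [4] solved the weak field inertial Kerr relaxation, and Titov et al. [5] treated inertial transients in strong d.c. fields by matrix continued fractions. Strong a.c.–d.c. fields have been treated without inertia [6]. The Laguerre expansion used below and the continued fractions for linear correlation functions are standard [7]. Wilkinson and Pumir [8] found an irrational weak damping exponent in the correlation function of a related model, by a mechanism that reappears here. On the quantum side, Iwamoto and Tanimura [9] computed linear and two dimensional spectra for this bath numerically. The role of level populations in long lived alignment is known from pulsed excitation [10].

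In the present work we obtain three results.

1. The classical kernels are summed exactly, with an error bound uniform in frequency.
2. As $b\to0$, $\Phi(t)=\pi\xi_a^2H(\omega)/120b+O(b^{-2/3})$, with an explicit function $H>0$.
3. The RWA is solved with the level coupling retained, and its line strengths converge to the same function $H$.

To our knowledge the error bound, the low friction law and the matching of the two limits are new.

## 2 On the steady state Kerr function

### 2.1 The classical Brownian limit

In this limit (1) reduces to the Fokker–Planck–Kramers equation [1,2], with which we work directly. Let $\mathbf v=\dot{\mathbf u}$ and

$$x=u_z,\qquad y=v_z,\qquad \rho=|\mathbf v|,\qquad r=\rho^2/2 .$$

The ratio $h$ of the distribution to the field free equilibrium distribution obeys

$$(\partial_t+X+bN)h=(\xi+\xi^2x/R)\,\nabla x\cdot(\mathbf v-\nabla_v)h,\qquad N=-\Delta_v+\mathbf v\cdot\nabla_v .\tag{3}$$

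The operator $X$ generates free rotation: $Xx=y$, $Xy=-2rx$, $Xr=0$.

We write $\langle f,g\rangle$ for the equilibrium average of $fg$, without complex conjugation. Then $X$ is antisymmetric, $N$ is symmetric, and the transpose of $\nabla x\cdot(\mathbf v-\nabla_v)$ is $D=\nabla x\cdot\nabla_v$. Put $P=P_2(x)$ and define $h(s')$ and $\psi(s)$ by

$$(s'+X+bN)h=y,\qquad (s-X+bN)\psi=P .$$

Note that $h(0)=x$. Pairing the second order part of (3) with $\psi$ gives

$$K(s',s)=\langle h(s'),D\psi(s)\rangle,\qquad K_\alpha(s)=K(0,s).\tag{4}$$

With $Q=xy$ and $Y=y^2-r(1-x^2)$ one finds

$$XP=3Q,\qquad XQ=Y-2rP,\qquad XY=-2rQ .$$

The two unknowns therefore lie in the invariant sectors

$$h=\alpha(r)x+\beta(r)y,\qquad \psi=\eta(r)P+c(r)Q+\theta(r)Y .$$

At fixed $r$ the functions $x,y,P,Q,Y$ are orthogonal, with mean squares $\frac13,\frac{2r}3,\frac15,\frac{2r}{15},\frac{4r^2}{15}$. The variable $r$ has the weight $e^{-r}$. From $Dx=0$, $Dy=1-x^2$ and $Dr=y$ we get

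$$\langle h,D\psi\rangle=\frac2{15}\int_0^\infty\Big\{\alpha\,(rc)'+\beta\,[2(r^2\theta)'-r\eta']\Big\}e^{-r}dr .\tag{5}$$

We expand $\alpha$ and $\eta$ in the Laguerre polynomials $L_j(r)$, $\beta$ and $c$ in $L_j^1(r)$, and $\theta$ in $L_j^2(r)$. The functions $L_jx$, $L_jP$, $L^2_{j-1}Y$ belong to the eigenvalue $2j$ of $N$, and $L^1_jy$, $L^1_jQ$ to the eigenvalue $2j+1$. We call these eigenspaces *levels*. The identities

$$L^n_j=L^{n+1}_j-L^{n+1}_{j-1},\qquad rL^{n+1}_j=(j+n+1)L^n_j-(j+1)L^n_{j+1}\tag{6}$$

show that $X$ connects only neighbouring levels. Its block between levels $n-1$ and $n$ has squared norm $2\lceil n/2\rceil$ in the first sector and $4n+2$ in the second.

Let $\|f\|$ be the equilibrium $L^2$ norm, let $\|f\|_1^2=\|f\|^2+\|\nabla_vf\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. The sign $\lesssim$ hides constants independent of $b$, of the frequencies and of any truncation order.

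We need one stability estimate, of the kind used in hypocoercivity theory [11]. Suppose that $(s\pm X+bN)f=F$ in either sector, and let $f_n$ be the component of $f$ in level $n$.

- The real part of the Hermitian product with $f$ gives $b\|\nabla_vf\|^2\le\|F\|_{-1}\|f\|_1$. The gradient controls all levels $n\ge1$.
- Level 0 is one dimensional. We solve for $f_0$ from the level 0 equation if $|s|\ge1$, and from the level 1 equation if $|s|<1$. In both cases $\|f_0\|\lesssim(1+b)\|\nabla_vf\|+\|F\|_{-1}$.

Combining the two inequalities gives

$$\|f\|_1\lesssim(b+b^{-1})\|F\|_{-1}.\tag{7}$$

The same proof applies to the system truncated at any level $n\ge2$. As a map between the spaces with these two norms, $s\pm X+bN$ is a compact perturbation of $1+bN$. Hence (7) also gives existence and uniqueness.

#### The electrical susceptibility

Write $s_n=s+nb$ and $s'_n=s'+nb$. By (6), the equation for $h$ becomes

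$$s'_{2j}\alpha_j=2[(j+1)\beta_j-j\beta_{j-1}],\qquad s'_{2j+1}\beta_j+\alpha_j-\alpha_{j+1}=\delta_{j0}.\tag{8}$$

The linear polarisation is $\frac\mu3[\xi_c+\xi_a\mathrm{Re}(\alpha_0(i\omega)e^{i\omega t})]$. Solving (8) for $\alpha_0$ gives the Gross–Sack fraction. The Kerr function requires all the $\alpha_j$ and $\beta_j$.

#### The Kerr function

The equation for $\psi$ becomes

$$\begin{aligned}
&s_{2j}\eta_j+2[(j+1)c_j-jc_{j-1}]=\delta_{j0},\qquad s_{2j+2}\theta_j=c_j-c_{j+1},\\
&s_{2j+1}c_j-3(\eta_j-\eta_{j+1})+2[(j+2)\theta_j-j\theta_{j-1}]=0 .
\end{aligned}\tag{9}$$

We eliminate the even levels from (8) and (9). Both systems reduce to one three term recurrence,

$$A_jz_j-\frac{\sigma j}{s_{2j}}z_{j-1}-\frac{\sigma(j+2)}{s_{2j+2}}z_{j+1}=C_0\delta_{j0},$$

$$A_j=s_{2j+1}+\frac{\sigma(j+1)-\sigma'}{s_{2j}}+\frac{\sigma(j+1)+\sigma'}{s_{2j+2}}.$$

For $z_j=\beta_j$ we take $(\sigma,\sigma',C_0)=(2,0,1)$ and replace $s$ by $s'$. For $z_j=c_j$ we take $(\sigma,\sigma',C_0)=(8,2,3/s)$. The solution is

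$$z_0=\frac{C_0}{M_0},\qquad z_j=\frac{\sigma j\,z_{j-1}}{s_{2j}M_j},\qquad M_j=A_j-\frac{\sigma^2(j+1)(j+2)}{s_{2j+2}^2M_{j+1}} .\tag{10}$$

At zero frequency $sM_0$ is read as $\sigma-\sigma'$, so that $\alpha_0=1$ and $c_0=\frac12$.

Next insert in (5) the relations

$$(rL_j^1)'=(j+1)L_j,\qquad L_j'=-L^1_{j-1},\qquad (r^2L_j^2)'=(j+2)rL^1_j .$$

Orthogonality gives $K=\frac2{15}\sum_j(j+1)\{\alpha_jc_j+\beta_j[\eta_{j+1}+2(j+2)\theta_j]\}$. By (9),

$$K(s',s)=\frac2{15}\sum_{j=0}^\infty(j+1)\left[\alpha_jc_j+\beta_j\,\frac{(4j+6)c_j-4(j+2)c_{j+1}}{s+(2j+2)b}\right].\tag{11}$$

Define the convergent $K_J$ by setting $1/M_{J+1}=0$. This is the truncation at level $2J+2$. For $j\ge1$, the truncated system restricted to levels $n\ge2j$ has a positive definite Hermitian part. Thus $z_j$ is a finite multiple of $z_{j-1}$, and $M_j\neq0$. For $j=0$, (7) gives $sM_0\ne0$.

To bound the error, let $f$ be either truncated solution and put $E_n=\sum_{k\ge n}k\|f_k\|^2$. There is no source in levels $n\ge2$. For such $n$, the Hermitian product of the equation with $\sum_{k\ge n}f_k$ gives

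$$bE_{n+1}\le bE_n\le\sqrt{4n+2}\,\|f_{n-1}\|\,\|f_n\|\le\tfrac12\sqrt{10/n}\,(E_{n-1}-E_{n+1}).$$

Taking $n=2k$ gives $E_{2k+1}\le E_{2k-1}/(1+\frac45b\sqrt k)$. Also $E_1\lesssim(b+b^{-1})^2$ by (7).

The truncated solution satisfies the full equation up to a term in level $2J+3$. The norm $\|\cdot\|_{-1}$ of this term is at most $2\|f_{2J+2}\|\le2E_{2J+1}^{1/2}$. We apply (7) again and use $|\langle h,D\psi\rangle|\le\|h\|\,\|\psi\|_1$. This proves:

**Result 1.** *For all $b>0$ and all frequencies, the classical Kerr function is given by (2), (4), (8), (10) and (11). There is an absolute constant $C$ such that*

$$|K-K_J|\le C\,(b+b^{-1})^3\prod_{k=1}^J\Big(1+\tfrac45b\sqrt k\Big)^{-1/2}.\tag{12}$$

At small $b$, a number of terms of order $(b^{-1}\ln b^{-1})^{2/3}$ therefore suffices for any fixed accuracy.

#### The Kerr function at low friction

From now on $b\le1$ and $\delta=b^{1/3}$. The Sobolev inequality in the velocity plane and Hölder's inequality give, for any $\phi(\rho)\ge0$ supported in $\rho\le2$,

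$$\langle\phi,|f|\rangle\lesssim\|f\|_1\Big(\int_0^2\phi^{10/9}\rho\,d\rho\Big)^{9/10}.\tag{13}$$

*i) The radial equation.* The function $Z=P+3Y/\rho^2$ satisfies $XZ=0$. It equals $-2P_2(n_z)$, where $\mathbf n$ is the direction of the angular momentum. Its relaxation will be governed by

$$\mathsf A=-\partial_\rho^2-\Big(\frac1\rho-\rho\Big)\partial_\rho+\frac3{\rho^2}.$$

Put $\lambda=\sqrt3/2$ and, with $M$ denoting Kummer's function,

$$W(z)=\frac{\Gamma(\lambda+1)}{\Gamma(2\lambda+1)}z^\lambda M(\lambda,2\lambda+1,-z)=\frac1{\Gamma(\lambda)}\int_0^z q^{\lambda-1}\Big(1-\frac qz\Big)^\lambda e^{-q}dq .\tag{14}$$

This function increases from 0 to 1 and satisfies $zW''+(1+z)W'=\lambda^2W/z$. Moreover $|(z\partial_z)^nW|\lesssim\min(1,z^\lambda)$ for each fixed $n$.

Substitution shows that $V=W\big(r/(e^{2\tau}-1)\big)$ solves $\partial_\tau V=-\mathsf AV$, with $V=1$ at $\tau=0$ and $V\to0$ as $\tau\to\infty$. Hence

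$$g(\rho)=\int_0^\infty V\,d\tau=\frac12\int_0^\infty\frac{W(z)}z\,\frac r{z+r}\,dz\qquad\text{solves}\qquad \mathsf Ag=1 .$$

Since $\lambda<1$, the last integral gives $|(\rho\partial_\rho)^ng|\lesssim\rho^{\sqrt3}$. We define $G=\rho g'+3g$ and the even function

$$H(\omega)=|\omega|e^{-\omega^2/2}G(|\omega|)=\frac{|\omega|^3e^{-\omega^2/2}}4\int_0^\infty\frac{W(z)\,(5z+3\omega^2/2)}{z\,(z+\omega^2/2)^2}\,dz .\tag{15}$$

*ii) The slow mode.* The function $Y/\rho^2$ is a second angular harmonic in the velocity plane, so

$$N(gZ)=(1-3g/\rho^2)Z+12gY/\rho^4 .$$

With $\tilde c=3(1+g/\rho^2)/4\rho^2$, this gives the exact identity

$$\tfrac14N(gZ)-X(\tilde cQ)=P .$$

Let $\chi$ be a smooth function of $\rho/\delta$ that vanishes for $\rho\le\delta$ and equals 1 for $\rho\ge2\delta$. For $\tilde\psi=\chi\,(gZ/4b+\tilde cQ)$ we obtain

$$(bN-X)\tilde\psi-P=(\chi-1)P+\tfrac14[N,\chi]\,gZ+bN(\chi\tilde cQ).$$

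The first two terms are supported in $\rho\le2\delta$ and are $\lesssim\delta^{\sqrt3-2}$. By (13), their norm $\|\cdot\|_{-1}$ is $\lesssim\delta^{\sqrt3-1/5}\le b^{1/2}$. The norm of the third term is at most

$$b\|\nabla_v(\chi\tilde cQ)\|\lesssim b\,\delta^{\sqrt3-3}\le b^{1/2}.$$

Also $\|b\tilde\psi-gZ/4\|_1\lesssim\delta^{\sqrt3}$. Estimate (7) now yields

$$\|b\,\psi(0)-\tfrac14gZ\|_1\lesssim b^{1/2}.\tag{16}$$

*iii) The resonant layer.* Let $e$ belong to either sector and be smooth for $\mathbf v\ne0$. Suppose that

$$Xe=im\rho e,\quad m\in\{\pm1,\pm2\},\qquad |\nabla_v^ne|\lesssim\rho^{1-n}w\quad(n=0,1,2),\qquad w=1+\rho^{\sqrt3-2}.$$

To solve $(i\Omega+X+bN)f=e$, we use the critical layer function familiar from collisional Landau damping [12],

$$k(q)=\int_0^\infty e^{-iq\tau-bm^2\tau^3/3}d\tau,\qquad iqk-bm^2k''=1 .$$

Scaling and integration by parts give $|k|\lesssim(|q|+\delta)^{-1}$ and $|k'|\lesssim(|q|+\delta)^{-2}$. For $\tilde f=k(\Omega+m\rho)\,e$ we find

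$$(i\Omega+X+bN)\tilde f=e+bF,\qquad F=kNe-(\partial_\rho k)\,[2\partial_\rho e+(\rho^{-1}-\rho)e].$$

Pair $F$ with a smooth test function $f^*$ and integrate the factor $\partial_\rho k$ by parts. The boundary term at $\rho=0$ vanishes, and

$$|\langle F,f^*\rangle|\lesssim\big\langle|k|\,w\,(1+\rho^4),\ |\nabla_vf^*|+|f^*|/\rho\big\rangle .$$

Because $2\sqrt3>3$, the function $w^2(1+\rho^4)^2\rho e^{-\rho^2/2}$ is bounded. Hence $\|kw(1+\rho^4)\|\lesssim\delta^{-1/2}$.

This controls everything except the term $|f^*|/\rho$ on $\rho<1$. For that term we use (13). Splitting the integral at $\rho=\delta$ gives

$$\Big(\int_0^1\big(|k|\rho^{\sqrt3-3}\big)^{10/9}\rho\,d\rho\Big)^{9/10}\lesssim\delta^{\sqrt3-11/5}\le\delta^{-1/2}.$$

Thus $\|F\|_{-1}\lesssim b^{-1/6}$, and (7) gives $\|f-\tilde f\|_1\lesssim b^{-1/6}$. The bounds on $k$ and $k'$ give $\|\tilde f\|\lesssim\delta^{-1/2}$ and $\|\tilde f\|_1\lesssim\delta^{-3/2}$. Uniformly in real $\Omega$, we therefore have

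$$\|bF\|_{-1}\lesssim b^{5/6},\qquad\|f\|\lesssim b^{-1/6},\qquad\|f\|_1\lesssim b^{-1/2}.\tag{17}$$

The same holds with $-X$ in place of $X$, on reversing the sign of $m$.

We shall use (17) for three sources:

- $y$, which is the half sum of $y\pm i\rho x$, with $m=\pm1$;
- $\varphi=2Gy/5\rho^2$, which splits in the same way;
- $Q$, which is the half sum of $Q\pm XQ/2i\rho$, with $m=\pm2$.

*iv) The rectified component.* By (5), $\langle h,D(gZ)\rangle=\frac2{15}\int\beta Ge^{-r}dr=\langle h,\varphi\rangle$. With (16) and $\|h\|\lesssim b^{-1/6}$, this gives

$$bK(i\omega,0)=\tfrac14\langle h,\varphi\rangle+O(b^{1/3}).$$

Let $\tilde h$ be the approximation to $h$ built in step iii), with residual $bF$. Let $f$ solve $(i\omega-X+bN)f=\varphi$. By (17),

$$|\langle h-\tilde h,\varphi\rangle|=|\langle bF,f\rangle|\lesssim b^{5/6}b^{-1/2}=b^{1/3}.$$

The coefficient of $y$ in $\tilde h$ is $\frac12[k(\omega+\rho)+k(\omega-\rho)]$. Writing $\hat H(\tau)=\int e^{i\rho\tau}H(\rho)d\rho$, we obtain

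$$\mathrm{Re}\langle\tilde h,\varphi\rangle=\frac1{15}\mathrm{Re}\int_{-\infty}^\infty k(\omega-\rho)H(\rho)\,d\rho=\frac1{15}\int_0^\infty\cos(\omega\tau)\,e^{-b\tau^3/3}\hat H(\tau)\,d\tau .$$

The function $H$ has two square integrable derivatives, so $\tau\hat H$ is integrable. Since $1-e^{-b\tau^3/3}\le\delta\tau$, the right side equals $\frac\pi{15}H(\omega)+O(\delta)$.

*v) The oscillating components.* For $s\ne0$ we have $\psi(s)=(P+3f)/s$, where $(s-X+bN)f=Q$. Since $DP=0$, (17) gives $|K(s',s)|\lesssim b^{-2/3}/|s|$. Finally, $K(0,0)=1/15$. We have proved:

**Result 2.** *There is an absolute constant $C$ such that, for $0<b\le1$,*

$$\sup_{\omega\in\mathbb R}\Big|\,b\,\mathrm{Re}K(i\omega,0)-\frac\pi{60}H(\omega)\Big|\le C\,b^{1/3}.\tag{18}$$

*For all $t$ and all $\omega>0$, the whole Kerr function satisfies*

$$\Big|\Phi(t)-\frac{\pi\xi_a^2}{120\,b}H(\omega)\Big|\le C\,(\xi_c^2+\xi_a^2)(1+|R|^{-1})(1+\omega^{-1})\,b^{-2/3}.\tag{19}$$

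By (15), $H(\omega)>0$ for $\omega\neq0$. The limits of $W$ at zero and infinity give

$$H\sim\frac{(3+\sqrt3)\,\pi\,\Gamma(\lambda+1)}{2^{1+\lambda}\,\Gamma(2\lambda+1)\sin\pi\lambda}\;\omega^{1+\sqrt3}\quad(\omega\to0^+),\qquad H\sim3\,\omega\ln\omega\;e^{-\omega^2/2}\quad(\omega\to\infty).\tag{20}$$

### 2.2 The rotating wave approximation (RWA) limit

The RWA retains the secular part of $\hat K$ [13]. As in [2], we omit the bath cutoff from the rates. Let $\hat{\mathbf u}_l^+$ be the part of $\hat{\mathbf u}$ that raises $l-1$ to $l$, let $\hat{\mathbf u}^-_l$ be its adjoint, and put $n_l=l/(e^{al}-1)$. Apart from real level shifts,

$$-\hat K=2b\sum_{l\ge1}\big\{(l+n_l)\,\mathcal D[\hat{\mathbf u}_l^-]+n_l\,\mathcal D[\hat{\mathbf u}_l^+]\big\},\qquad\mathcal D[\hat{\mathbf v}]\hat\rho=\sum_i\Big(\hat v_i\hat\rho\hat v_i^\dagger-\tfrac12\{\hat v_i^\dagger\hat v_i,\hat\rho\}\Big).\tag{21}$$

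The total rate out of level $l$ is $b\gamma_l$, where

$$\gamma_l=\frac{2[l(l+n_l)+(l+1)n_{l+1}]}{2l+1},\qquad\gamma_0=2n_1 .$$

Let $\nu_l$ be the level frequency $\epsilon l(l+1)/2$ plus its shift. The gain terms of (21) act only on blocks diagonal in $l$. The coherences between $l>l'$ therefore evolve independently, with complex rates

$$\Gamma^\pm_{l,l'}=\tfrac b2(\gamma_l+\gamma_{l'})\pm i(\nu_l-\nu_{l'}).$$

#### The electrical susceptibility

Let $p_l\propto e^{-al(l+1)/2}$ be the equilibrium probability of one state $|l,m\rangle$. Put

$$C_{lm}=\langle l,m|\hat u_z|l-1,m\rangle=\Big(\frac{l^2-m^2}{4l^2-1}\Big)^{1/2},\qquad v_l^\pm(s')=\frac{p_{l-1}-p_l}{s'+\Gamma^\pm_{l,l-1}} .$$

A field $\xi=e^{s't}$ creates the coherences $\pm(i/\epsilon)C_{lm}v_l^\pm e^{s't}$ in the blocks $(l,l-1)$ and $(l-1,l)$. Since $\sum_mC_{lm}^2=l/3$, the polarisation has amplitude $(i\mu/3\epsilon)\sum_ll(v_l^+-v_l^-)$. These are the lines of [2].

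#### The Kerr function

The diagonal elements of $P_2$ are

$$q_{lm}=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)}.$$

By rotational invariance, the adjoint of (21) maps the diagonal operator $f_lq_{lm}$ to $-b(\mathcal Af)_l\,q_{lm}$. Evaluating at $m=l$ gives, for $l\ge1$,

$$(\mathcal Af)_l=w_l^-(f_l-f_{l-1})+w_l^+(f_l-f_{l+1})+\kappa_lf_l,\tag{22}$$

$$w_l^-=\frac{2(l+n_l)(l-1)(2l+3)}{(2l+1)^2},\qquad w_l^+=\frac{2n_{l+1}(l+2)(2l-1)}{(2l+1)^2},\qquad\kappa_l=\frac{6(l+n_l+n_{l+1})}{(2l+1)^2}.$$

Here $w_l^-+w_l^++\kappa_l=\gamma_l$. The same coefficients occur in the unapproximated equation HT2 of [2]. In its RWA equation, however, [2] replaces $\mathcal A$ by the diagonal $\gamma_l$. The discarded terms are secular and of the same order in $b$, so they must be kept.

The operator $-\mathcal A$ generates a birth and death process on $l\ge1$, with jump rates $w_l^\pm$ and killing rate $\kappa_l$. The process does not explode, because $w_l^+$ is bounded. Let $V_l(\tau)$ be its survival probability from $l$. The observable $q_{lm}$ then evolves into $V_l(bt)\,q_{lm}$.

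Since $n_l$ decreases with $l$, the sequence $f_l=l$ satisfies

$$(\mathcal Af)_l=\frac{2\,[(l+n_l)(2l^2+4l-3)-n_{l+1}(2l^2-2)]}{(2l+1)^2}\ge\frac{2l(2l^2+4l-3)}{(2l+1)^2}\ge\frac23\,l .\tag{23}$$

Thus $e^{2\tau/3}l(\tau)$, set to zero after killing, is a supermartingale. It follows that $V_l(\tau)\le le^{-2\tau/3}$. No larger rate holds for all temperatures, because $V_1\ge e^{-\gamma_1\tau}$ and $\gamma_1\to2/3$ as $a\to\infty$.

The transform $g_l(z)=\int_0^\infty e^{-z\tau}V_l\,d\tau$ solves $(z+\mathcal A)g=1$. For $\mathrm{Re}\,z\ge0$, elimination from above gives

$$\Delta_l=z+\gamma_l-\frac{w_l^+w_{l+1}^-}{\Delta_{l+1}},\qquad x_l=\frac{1+w_l^+x_{l+1}}{\Delta_l},\qquad g_l=x_l+\frac{w_l^-}{\Delta_l}g_{l-1},\tag{24}$$

where $w_1^-=0$. Start the recursion with $1/\Delta_{L+1}=x_{L+1}=0$. Induction gives $\mathrm{Re}\,\Delta_l\ge w_l^-+\kappa_l>0$. The convergent so obtained is the transform for the process killed also on reaching $L+1$. It tends to $g_l(z)$ by dominated convergence.

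The second field interaction has two effects.

- It moves population from $|l-1,m\rangle$ to $|l,m\rangle$ at the rate $C_{lm}^2(v_l^++v_l^-)/a$.
- It feeds the coherences between $l+1$ and $l-1$ at the rates $C_{lm}C_{l+1,m}(v_{l+1}^\pm-v_l^\pm)/a$.

The corresponding off-diagonal element of $P_2$ is $\frac32C_{lm}C_{l+1,m}$. The sums over $m$ are

$$\sum_mC_{lm}^2q_{lm}=\frac{l(l+1)}{15(2l-1)},\qquad\sum_mC_{lm}^2q_{l-1,m}=\frac{l(l-1)}{15(2l+1)},\qquad\sum_mC_{lm}^2C_{l+1,m}^2=\frac{2l(l+1)}{15(2l+1)} .$$

Therefore

$$K(s',s)=\frac1b\sum_{l\ge1,\pm}\frac{S_l(s/b)}{s'+\Gamma^\pm_{l,l-1}}+\frac1{5a}\sum_{l\ge1,\pm}\frac{l(l+1)}{2l+1}\,\frac{v_{l+1}^\pm(s')-v_l^\pm(s')}{s+\Gamma^\pm_{l+1,l-1}},\tag{25}$$

$$S_l(z)=\frac{l\,(p_{l-1}-p_l)}{15a}\Big[\frac{l+1}{2l-1}\,g_l(z)-\frac{l-1}{2l+1}\,g_{l-1}(z)\Big].\tag{26}$$

The induced dipole acts once, through $\xi^2P_2/3R$, and gives

$$K_\alpha(s)=\frac1{10\epsilon}\sum_{l\ge1,\pm}\frac{\pm i\,l(l+1)(p_{l-1}-p_{l+1})}{(2l+1)(s+\Gamma^\pm_{l+1,l-1})}.\tag{27}$$

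The first sum in (25) contributes to $\mathrm{Re}K(i\omega,0)$ a Lorentzian line of area $\pi S_l(0)/b$ at each frequency $\nu_l-\nu_{l-1}$.

These areas are positive. Two copies of the process started at $l-1$ and $l$ can be kept ordered by merging them when they meet. Since $\kappa_l$ decreases with $l$, we have $g_l(0)\ge g_{l-1}(0)$ for $l\ge2$. The bracket in (26) is therefore positive.

#### The passage to the classical profile

Write $g_l=g_l(0)$ and $\rho=\epsilon l$. From $l+n_l\ge1/a$ we get $\kappa_l\ge2/3\rho^2$. Together with (23), this gives

$$\mathcal A(1+\epsilon l)\ge\tfrac23(\rho^{-2}+\rho)\ge1,\qquad\text{and hence}\qquad0\le g_l\le1+\epsilon l .$$

Now let $a\to0$ with $\rho$ in a compact subset of $(0,\infty)$. Then $n_l=1/a-l/2+O(1)$, and uniformly

$$\tfrac a2(w_l^++w_l^-)\to1,\qquad\epsilon(w_l^+-w_l^-)\to\rho^{-1}-\rho,\qquad\kappa_l\to3/\rho^2 .$$

Thus $\mathcal Ag=1$ is a difference scheme of step $\epsilon$ for $\mathsf Ag=1$.

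The bound on $g_l$ supplies a bounded first difference quotient at some point of each compact interval. The equation and the discrete Gronwall inequality then bound the first and second difference quotients throughout that interval. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly, together with its first difference quotients. The limit solves $\mathsf A\tilde g=1$ and satisfies $0\le\tilde g\le1+\rho$.

The difference $\tilde g-g$ solves the homogeneous equation and is bounded at the origin. It is therefore a multiple of $r^\lambda M(\lambda,2\lambda+1,r)$, which grows exponentially. Hence $\tilde g=g$, and the whole family converges.

As $\epsilon l\to\omega$, the bracket in (26) multiplied by $l$ tends to $\frac12G(\omega)$. Also $p_{l-1}-p_l\sim\frac12a\,\epsilon\,\omega e^{-\omega^2/2}$. We have proved:

**Result 3.** *In the RWA, the Kerr function is given exactly by (2) and (24)–(27). At every temperature, the alignment stored in the populations decays at a rate of at least $2B/3$, and this constant is optimal. All the strengths $S_l(0)$ are positive, and*

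$$\frac{\pi S_l(0)}\epsilon\longrightarrow\frac\pi{60}H(\omega)\qquad\text{as }a\to0,\ \epsilon l\to\omega>0 .\tag{28}$$

Since $\epsilon$ is the line spacing, the line area per unit frequency tends exactly to the classical spectrum in (18).

## 3 Discussions

1) The series (11) reproduces the known limits. It gives the static value $K(0,0)=1/15$. For $b\to\infty$ with $bs$ and $bs'$ fixed, it gives the Debye kernel $[15(1+s'\tau_D)(1+s\tau_D/3)]^{-1}$, where $\tau_D=b/2$. For $\omega\to\infty$, the terms $j=0,1$ give $\mathrm{Re}K(i\omega,0)\simeq1/15\omega^2$, the coefficient $c_1$ cancelling between them. This is the alignment produced by the ponderomotive potential $\xi_a^2(1-u_z^2)/4\omega^2$.

2) The law (19) has a simple origin. Rotators whose angular speed is close to $\omega$ absorb energy, most strongly when their plane of rotation contains the field. The resulting anisotropy is carried by the angular momentum and survives for a time of order $1/b$. The exponent $\sqrt3$ comes from the term $3/\rho^2$ in $\mathsf A$, which describes the rapid reorientation of a small angular momentum. At leading order the birefringence is constant in time and independent of $E_c$ and $\Delta\alpha$. Its sign is positive at every frequency.

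3) No fixed convergent $K_J$ contains this law. Outside finitely many frequencies, the truncated $\beta_j$ are imaginary at $b=0$, so that $\mathrm{Re}\,\beta_j=O(b)$. The $c_j(0)$ are real, and they stay bounded because their recurrence is diagonally dominant. Hence $\mathrm{Re}K_J(i\omega,0)$ stays bounded as $b\to0$, while the true kernel grows as $1/b$.

4) The approximation of [2] amounts to $g_l=1/\gamma_l$. In the regime of (28), $\gamma_l=2/a+O(1)$. By (26), the line strengths of [2] are then asymptotically $3a/2G(\omega)$ times the true ones. The reason is that a jump between neighbouring levels destroys only a small part of the alignment, whereas the diagonal approximation counts it as a total loss. Once (22) is retained, the quantum and classical theories agree.

5) All the results concern the second order coefficient, so the field tends to zero before the friction does. Saturation of the resonance at finite field is not treated. Result 3 is exact for the secular equation (21). That equation is suited to separated resonant lines and is not expected to give the non-resonant terms of order $b^0$, such as the static Kerr constant. We do not claim that the error exponent in (18) is optimal.
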